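\documentstyle[aps,12pt]{revtex}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\beqa}{\begin{eqnarray}}
\newcommand{\eeqa}{\end{eqnarray}}

\tighten

\title{Bottom of the 1d pseudogap: how far off is Sadovskii's solution?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sadovskii's continued fraction for electrons in a Gaussian fluctuating gap is known to fail in the fourth order of perturbation theory. I find what this error does, nonperturbatively, in an incommensurate chain with a long correlation length $\xi$. The true density of states at the Fermi level is shown to scale as $\xi^{-2/3}$. Contrary to the accepted value $\xi^{-1/2}$, so does Sadovskii's. The two scaling functions are nevertheless different: the bottom of the pseudogap holds $1/(4\xi)$ extra states per unit length, whereas the continued fraction puts $2/(3\xi)$ there. The spectral function suffers more. Its Fermi-level weight at a finite distance from $p_F$ is of order $\xi^{-5/3}$, and the continued fraction overestimates it by a factor that diverges as $\xi^{2/3}$.
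\end{abstract}

\section{Introduction}

The fluctuating gap model of Lee, Rice and Anderson \cite{LRA} describes electrons in a Peierls chain above its ordering temperature. Sadovskii summed its diagrams for a Gaussian gap field, first for an infinite correlation length $\xi$ \cite{Sad74} and then, as a continued fraction, for a finite one \cite{Sad79}. The fraction was later carried over to the cuprates \cite{SPS}. Tchernyshyov \cite{Tch} discovered that it misrepresents a two-phonon diagram. What Sadovskii had solved is a model whose correlations decay with the length of the electron's path, not with distance.

One wrong diagram says little about the pseudogap regime, where all orders matter. That regime has been explored numerically. Bartosch and Kopietz \cite{BK} fitted the Fermi-level density of states (DOS) of an incommensurate chain by $\xi^{-\mu}$ with $\mu=0.6397\pm0.0024$. Millis and Monien \cite{MM} estimated $\mu=1/2$ from the breakdown of the WKB approximation, but their data were closer to $2/3$. They also expected the DOS to vanish exactly at the Fermi level. Both papers quote $\mu=1/2$ for Sadovskii's solution and conclude that it has the wrong exponent.

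Recent work \cite{Sad26,BEK} derives the continued fraction as the exact solution for a gap fluctuating in time. Bendjeddou, Efremov and Kiselev \cite{BEK} analyzed it at the single momentum $p_F$. They identified the energy scale $E_*$ used below and found a spectral density $\propto\xi^{-1/3}$ at zero energy. The DOS requires all momenta, and the static chain is a different problem.

Here I obtain the large-$\xi$ behavior of both models and compare them. The results are stated in Sec.~\ref{results}. The static chain is treated in Sec.~\ref{static} and the continued fraction in Sec.~\ref{fraction}. Sec.~\ref{cost} works out the two ways in which they disagree.

\subsection{Continuum formulation}

With $\hbar=v=1$, right and left movers of energy $\omega$ obey
\beq
\psi_R'=i\omega\psi_R-i\Delta\psi_L,\qquad
\psi_L'=-i\omega\psi_L+i\Delta^*\psi_R .
\label{Dirac}
\eeq
The gap is a complex Gaussian field with zero mean, $\langle\Delta\Delta\rangle=0$ and $\langle\Delta(x)\Delta^*(x')\rangle=\delta^2e^{-|x-x'|/\xi}$. Let ${\cal A}(\omega,p)$ be the averaged spectral function of right movers, with $p$ measured from $p_F$. The DOS is given by ${\cal N}(\omega)/{\cal N}_0=\int{\cal A}\,dp$, where ${\cal N}_0=1/\pi$.

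Sadovskii's Green's function is $G_S=G_0$, where
\beq
G_k=\frac{1}{\omega-(-1)^kp+ik\xi^{-1}-\lceil (k+1)/2\rceil\,\delta^2G_{k+1}} .
\label{CF}
\eeq
Quantities derived from it carry the subscript $S$. The natural energy unit and the small parameter are
\beq
E_*=(\delta^2/\xi)^{1/3},\qquad \epsilon=(\delta\xi)^{-2/3}.
\eeq

\subsection{Results}
\label{results}

{\em (i) The true DOS.} As $\epsilon\to0$, uniformly for bounded $\nu$,
\beq
{\cal N}(\nu E_*)/{\cal N}_0=\epsilon\,[F(\nu)+o(1)].
\label{R1}
\eeq
The function $F$, given by Eq.~(\ref{F}), is finite, strictly positive and free of parameters. Thus $\mu=2/3$ exactly.

{\em (ii) Sadovskii's DOS.} In the same limit,
\beq
{\cal N}_S(\nu E_*)/{\cal N}_0=\epsilon F_S(\nu)-\sqrt{\pi}\,\epsilon^{3/2}+O(\epsilon^{7/4}),
\label{R2}
\eeq
with a finite, strictly positive $F_S$ given by Eq.~(\ref{FS}). Its exponent is $2/3$ as well.

{\em (iii) Sum rules.} For a frozen Gaussian gap, the counterpart of $F$ is $2\nu^2$. To count the states in excess of it, take the smooth cutoff
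\beq
\varphi(t)=\frac{1}{\ln(4/3)}\,\ln\frac{(t^2+2)^2}{(t^2+1)(t^2+3)},
\eeq
which is positive, equals 1 at the origin and decays as $t^{-4}$. Then
\beq
\lim_{\eta\to\infty}\int[F(\nu)-2\nu^2]\,\varphi(\nu/\eta)\,d\nu=\frac{\pi}{4},\qquad
\lim_{\eta\to\infty}\int[F_S(\nu)-2\nu^2]\,\varphi(\nu/\eta)\,d\nu=\frac{2\pi}{3}.
\label{R3}
\eeq
Hence $F_S\neq F$. Since ${\cal N}_0\epsilon E_*=1/(\pi\xi)$, these numbers mean $1/(4\xi)$ and $2/(3\xi)$ states per unit length.

{\em (iv) Momentum distribution.} Let $W=\int_{|p|>p_0}{\cal A}(0,p)\,dp$. If $\epsilon\to0$ and $p_0/E_*\to\infty$ with $p_0/\delta$ bounded, then
\beq
W\simeq\frac{{\cal N}(0)}{{\cal N}_0}\,\frac{2\delta^2}{3\pi\xi p_0^3},\qquad
W_S\simeq\frac{\delta^2}{\pi\xi}\int_{|p|>p_0}\!dp\,
\left\langle\frac{1}{(p^2+|\Delta|^2)^2}\right\rangle ,
\label{R4}
\eeq
where $\simeq$ means that the ratio tends to 1. At fixed $p_0/\delta$ this gives $W\propto\xi^{-5/3}$ and $W_S\propto\xi^{-1}$.

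From now on $E_*=1$, so that $\xi^{-1}=\epsilon$ and $\delta^2=1/\epsilon$. The gap is then the Markov process $d\Delta=-\epsilon\Delta\,dx+dB$, where $B$ is a planar Brownian motion. With $r=|\Delta|$, its generator and its stationary density are
\beq
{\cal L}={\textstyle\frac12}\nabla^2-\epsilon r\partial_r,\qquad
P=(\epsilon/\pi)\,e^{-\epsilon r^2}.
\eeq
Real energies are restricted to $|\omega|\le\omega_0$, with $\omega_0$ arbitrary. Constants $C$ may depend on $\omega_0$, but not on $\epsilon$, $p$ or $\eta$.

\section{The static chain}
\label{static}

\subsection{Eigenstates and a diffusion in the plane}

I use the phase formalism \cite{Halperin,LGP,BK}. An eigenstate carries no current, so $\psi_L=e^{i\theta}\psi_R$ with a real $\theta$. Define $Z=u+iw=-i\Delta e^{i\theta}$ and $y=w+\omega$. Equations (\ref{Dirac}) become
\beq
\psi_R'/\psi_R=i\omega+Z,\qquad \theta'=-2y .
\label{phase}
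\eeq
For a solution followed from the left, $Z$ is a diffusion with the generator
\beq
{\cal G}={\cal L}+{\bf b}\cdot\nabla,\qquad {\bf b}=2y\,(w,-u).
\eeq
The drift ${\bf b}$ is tangent to circles. Therefore $|Z|=r$ moves as it does under ${\cal L}$ alone, and the diffusion is recurrent for all $\epsilon\ge0$.

For a nondegenerate recurrent diffusion, the stationary Fokker--Planck equation has a positive solution that is unique up to a factor (Ref.~\cite{Pinsky}, Sec.~4.3). Its angular average is stationary for the radial motion, hence proportional to $e^{-\epsilon r^2}$. Writing the solution as $e^{-\epsilon r^2}h$, we have
\beq
{\cal L}h-{\bf b}\cdot\nabla h+2uh=0,\qquad
\int_0^{2\pi}\frac{d\phi}{2\pi}\,h(re^{i\phi})=1 .
\label{FP}
\eeq
Thus $h/2\pi$ is the density of $\theta$ at a given $\Delta$. A solution followed from the right has the drift $-{\bf b}$, and the reflection $u\to-u$ restores the sign. Its density is therefore $\tilde h(u,w)=h(-u,w)$, which satisfies
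\beq
({\cal G}-2u)\,\tilde h=0 .
\label{htilde}
\eeq

Cut the chain at $\pm\ell$ and fix $\theta$ at the ends by two independent uniform angles. Let $\theta_-$ and $\theta_+$ be the phases of the solutions obeying the left and the right condition. The eigenvalues $\omega_n$ occur where the two agree modulo $2\pi$. Since $\partial w/\partial\theta=u$, Eq.~(\ref{phase}) gives $(|\psi|^2\partial_\omega\theta)'=-2|\psi|^2$. For normalized eigenstates it follows that
\beq
\sum_n|\psi_n(x)|^2\,\delta(\omega-\omega_n)
=2\sum_m\delta\big(\theta_+(x)-\theta_-(x)-2\pi m\big).
\eeq

Multiply this by a functional $\Phi$ of the path of $Z$ on $[0,x]$ and average. Given $\Delta(x)$, the two sides of $x$ are independent, so the delta function is replaced by the density of $\theta_+$. As $\ell\to\infty$, the conditional densities tend locally uniformly to $h$ and $\tilde h$, by the ergodic theorem for diffusions \cite{Khas} and parabolic regularity. One can take this limit with a cutoff on $\max_{[0,x]}|\Delta|$ and then remove the cutoff by monotone convergence. The result is
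\beq
\Big\langle\sum_n|\psi_n(x)|^2\,\Phi\,\delta(\omega-\omega_n)\Big\rangle
={\cal N}_0\,{\sf E}\,[\Phi\,\tilde h(Z_x)],
\eeq
where ${\sf E}$ is the average over the stationary diffusion.

Put $\Psi_x=\exp\int_0^xZ_s\,ds$ and $M_x=|\Psi_x|^{-2}\tilde h(Z_x)$. The choices $\Phi=1$ and $\Phi=|\Psi_x|^{-2}$ give the local DOS at $x$ and at $0$, which are equal:
\beq
\frac{{\cal N}(\omega)}{{\cal N}_0}
=\frac{\epsilon}{\pi}\int e^{-\epsilon r^2}h\,\tilde h\;d^2Z={\sf E}M_x .
\label{DOS}
\eeq
The choice $\Phi=\Psi_x|\Psi_x|^{-2}$, which is dominated by the sum of the previous two, gives
\beq
\int dp\;e^{i(p-\omega)x}{\cal A}(\omega,p)={\sf E}[M_x\Psi_x].
\label{A}
\eeq
These formulas are exact at any $\xi$.

\subsection{Where do the low-energy states live?}

The prefactor in Eq.~(\ref{DOS}) is already $\epsilon$. What must be shown is that the integral stays finite when the Gaussian no longer cuts it off. The reason is that, at large $r$, $h$ concentrates at $u>0$ and $\tilde h$ at $u<0$. A Lyapunov function \cite{Khas} makes this quantitative.

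Let $0<\epsilon\le1$, $\rho=\sqrt{1+r^2}$ and $u_+=\max(u,0)$. Define
\beq
V_1=e^{\rho/2-u},\qquad V_2=V_1e^{-\alpha y^2/2},\qquad
c_0=2+\omega_0^2,\qquad \alpha=4(c_0+1).
\eeq
Use ${\cal G}e^S=e^S({\cal G}S+\frac12|\nabla S|^2)$, together with ${\bf b}\cdot\nabla\rho=0$ and $-2yw\le\omega^2-y^2$. This gives
\beq
{\cal G}V_1\le(c_0+u_+-y^2)\,V_1 .
\eeq
The Gaussian factor in $V_2$ adds to the bracket
\[
-\alpha/2+\alpha^2y^2/2-\alpha y\,\partial_w(\rho/2)+\epsilon\alpha wy+2\alpha uy^2 .
\]
The terms linear in $y$ are at most $\alpha/4+Cy^2$. Hence, with a constant $c_1>0$,
\beq
{\cal G}V_2\le[-1+u_++(c_1+2\alpha u)y^2]\,V_2 .
\eeq

Now set $V=V_1+mV_2$, with $m=(c_0+1)e^{\alpha(c_0+1)/2}$, and consider two regions.

For $u\le-c_1/2\alpha$ we have ${\cal G}V_2\le-V_2$. If $y^2\ge c_0+1$, then also ${\cal G}V_1\le-V_1$. Otherwise $mV_2\ge(c_0+1)V_1$. In both cases ${\cal G}V\le-V_1$.

For $u>-c_1/2\alpha$ we have $V_1\le Ce^{(|w|-|u|)/2}$. The quantity ${\cal G}V_1+V_1$ can be positive only for $y^2\le c_0+1+u_+$, and ${\cal G}V_2$ carries a Gaussian in $y$. Both are therefore at most $Ce^{-r/4}$.

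Altogether ${\cal G}V\le-V_1+Ce^{-r/4}$. The stationary average of ${\cal G}V$ vanishes, because $V$ grows only exponentially while $r$ has Gaussian tails. Using the unit angular average of $h$, we find
\beq
\int e^{-\epsilon r^2}h\,V_1\,d^2Z\le C\int e^{-r/4}\,d^2Z\le C .
\label{moment}
\eeq

To pass to pointwise bounds, rescale a disk of radius $\rho^{-2}$ around any point to unit size. The coefficients of Eq.~(\ref{FP}) are then uniformly bounded. Harnack's inequality and the interior gradient estimate \cite{GT} show that $h$ is at most $C\rho^4$ times its integral over the disk, and that
\beq
|\nabla\ln h|\le C\rho^2 .
\label{grad}
\eeq
The normalization in Eq.~(\ref{FP}) then gives $h\le C\rho^3$, and Eq.~(\ref{moment}) gives $e^{-\epsilon r^2}h\le C\rho^4e^{u-\rho/2}$. Apply the second bound to $h$ when $u\le0$ and to $\tilde h$ when $u\ge0$:
\beq
e^{-\epsilon r^2}h\,\tilde h\le C\rho^7e^{-r/2}.
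\label{dom}
\eeq
Low-energy states thus live where $|\Delta|$ is of order $E_*$. The fraction of the chain occupied by such places is of order $\epsilon$.

\subsection{Solution for $\xi\to\infty$}

Take any sequence $\epsilon\to0$, $\omega\to\nu$. By the local bounds above, a subsequence of the functions $h$ converges locally uniformly to a nonnegative solution of Eq.~(\ref{FP}) with $\epsilon=0$. The limit has unit angular average, so it is positive by Harnack's inequality. By uniqueness it is the same for all subsequences. It is the normalized positive solution $h_\nu$ of
\beq
{\textstyle\frac12}\nabla^2h_\nu-2(w+\nu)(w\partial_u-u\partial_w)h_\nu+2uh_\nu=0 .
\eeq
The bound (\ref{dom}) allows the limit to be taken under the integral (\ref{DOS}). This proves Eq.~(\ref{R1}), with
\beq
F(\nu)=\frac1\pi\int h_\nu(u,w)\,h_\nu(-u,w)\,du\,dw .
\label{F}
\eeq
At fixed $\epsilon$, the same argument shows that ${\cal N}(\omega)$ is continuous and positive. It does not vanish at $\omega=0$.

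\section{Sadovskii's solution}
\label{fraction}

\subsection{The fraction as a differential equation}

Correlations that decay along the electron's path \cite{Tch} amount to a gap that diffuses in time. The fraction is accordingly a resolvent \cite{Sad26,BEK}. At a complex energy $\zeta=\omega+i\eta$,
\beq
G_S=-i\langle e^\dagger{\cal K}^{-1}e\rangle,\qquad
{\cal K}=-{\cal L}-i\zeta+iH,\qquad
H=p\sigma_3+\Delta\sigma_++\Delta^*\sigma_- .
\label{resolvent}
\eeq
Here ${\cal K}$ acts on spinor functions of $\Delta$, the constant spinor $e$ is $(1,0)^T$, and the average is over $P$.

To verify this, use the Laguerre functions $L_n(\epsilon r^2)$ in the upper component and $\Delta^*L_n^{(1)}(\epsilon r^2)$ in the lower one. Label them $k=2n$ and $k=2n+1$ and normalize. Then $-{\cal L}$ is diagonal with eigenvalues $k\epsilon$. The gap connects $k-1$ to $k$ with the squared amplitude $\lceil k/2\rceil\delta^2$. This is Eq.~(\ref{CF}).

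For real $\zeta$ and $\epsilon>0$, the operator ${\cal K}$ is invertible. Indeed, its spectrum is discrete. A null vector would have zero gradient, and no nonzero constant spinor is annihilated by $H-\omega$ for all $\Delta$.

Let $\|q\|^2=\int e^{-\epsilon r^2}|q|^2d^2\Delta$, with the inner product $(\cdot\,,\cdot)$. A subscript $0$ on a norm or on ${\cal K}$ will mean $\epsilon=0$. At a real energy, the real part of $(f,{\cal K}f)$ gives
\beq
{\cal A}_S(\omega,p)=\frac{\epsilon}{2\pi^2}\,\|\nabla f\|^2,\qquad {\cal K}f=e .
\label{AS}
\eeq

\subsection{A uniform estimate}

Put $E=\sqrt{p^2+r^2}$ and $\Lambda=\sqrt{1+\eta^2+E^2}$. For $\eta\ge0$ and all sufficiently small $\epsilon\ge0$, the equation ${\cal K}q=s$ has a unique solution obeying
\beq
\|\nabla q\|+\|\Lambda^{1/2}q\|\le C\,\|\Lambda^{-1/2}s\| .
\label{est}
\eeq
To prove it, test the equation with $q$ and with $Jq$, where $J=H/\sqrt{1+E^2}$:
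\beqa
\mbox{Re}\,(q,s)&=&{\textstyle\frac12}\|\nabla q\|^2+\eta\|q\|^2,\nonumber\\
\mbox{Im}\,(Jq,s)&=&(q,J(H-\omega)q)+{\textstyle\frac12}\,\mbox{Im}\,((\nabla J)q,\nabla q).
\eeqa
Both $J$ and $\nabla J$ are bounded, and $JH\ge E-1$. The second line therefore yields
\beq
\|E^{1/2}q\|^2\le|(Jq,s)|+C\|q\|^2+C\|\nabla q\|^2 .
\eeq
If $\epsilon R^2\le1$, Poincar\'e's inequality on the disk $r<2R$ gives
\beq
\|q\|^2\le CR^{-1}\|r^{1/2}q\|^2+C_R\|\nabla q\|^2 .
\eeq
Fix $R$ large enough to absorb the first term. Then $\|\nabla q\|^2+\|\Lambda^{1/2}q\|^2\le C(|(q,s)|+|(Jq,s)|)$, and Eq.~(\ref{est}) follows from the Schwarz inequality. The same inequality holds for the adjoint operator, which gives existence.

\subsection{Which exponent does it give?}

Let $\eta=0$. The adiabatic approximation to $f$ is
\beq
f_a=-i\chi(E)\,(H-\omega)^{-1}e ,
\eeq
where $\chi$ rises smoothly from 0 to 1 between $E=\omega_0+1$ and $\omega_0+2$. Since $\partial_jH^{-1}=-H^{-1}(\partial_jH)H^{-1}$, we have at large $E$
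\beq
|\nabla f_a|^2=2E^{-4}+O(E^{-5}).
\label{fa}
\eeq
The correction is absent for $\omega=0$.

At $\epsilon=0$ the exact solution is $f_0=f_a+q$, where
\beq
{\cal K}_0q=s_0\equiv(1-\chi)e+{\textstyle\frac12}\nabla^2f_a=O(\Lambda^{-3}).
\eeq
Apply Eq.~(\ref{est}) first to $q$ and then to $\Lambda q$. The source for the latter is $\Lambda s_0-\nabla\Lambda\cdot\nabla q-\frac12(\nabla^2\Lambda)q$, whose last two terms are controlled by the first application. (To justify the step, use the bounded weight $\Lambda/(1+\Lambda/N)$ and let $N\to\infty$.) We obtain
\beq
\|\Lambda\nabla q\|_0^2\le C\|\Lambda^{1/2}s_0\|_0^2\le C(1+p^2)^{-3/2},\qquad
\|\nabla f_0\|_0^2\le\frac{C}{1+p^2}.
\label{q}
\eeq
Consequently
\beq
F_S(\omega)=\frac{1}{2\pi^2}\int dp\,\|\nabla f_0\|_0^2
\label{FS}
\eeq
is finite. It is positive, because no constant solves ${\cal K}_0f_0=e$.

For $\epsilon>0$ we have ${\cal K}(f-f_0)=-\epsilon r\partial_rf_0$. Equation (\ref{est}) and the inequality $re^{-\epsilon r^2}\le\epsilon^{-1/2}$ give
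\beq
\|\nabla(f-f_0)\|\le C\epsilon\,\|r^{1/2}\nabla f_0\|\le C\epsilon^{3/4}\|\nabla f_0\|_0 .
\label{ff0}
\eeq
Integrating Eq.~(\ref{AS}) over $p$, we arrive at
\beq
\frac{{\cal N}_S}{\epsilon{\cal N}_0}=F_S
-\frac{1}{2\pi^2}\int dp\,d^2\Delta\,(1-e^{-\epsilon r^2})|\nabla f_0|^2+O(\epsilon^{3/4}).
\eeq
The leading term of Eq.~(\ref{fa}) contributes to the last integral
\beq
\pi\int d^2\Delta\,(1-e^{-\epsilon r^2})\,r^{-3}=2\pi^2\sqrt{\pi\epsilon}.
\eeq
The remainder in Eq.~(\ref{fa}) and the region of bounded $E$ contribute $O(\epsilon|\ln\epsilon|)$. By Eq.~(\ref{q}), $|\nabla q|^2$ contributes $O(\epsilon)$. The cross term is then $O(\epsilon^{3/4})$ by the Schwarz inequality. This proves Eq.~(\ref{R2}).

{\em Remark.} The correction in Eq.~(\ref{R2}) is negative and of relative size $(\delta\xi)^{-1/3}$. It lowers the apparent exponent over many decades of $\xi$, which is the likely origin of the value $1/2$.

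\section{What the error costs}
\label{cost}

\subsection{Too many states}

The sum rules are best derived at imaginary energies. For any DOS, define
\beq
g(\eta)=\frac1\pi\int\frac{{\cal N}(\omega)}{{\cal N}_0}\,\frac{\eta\,d\omega}{\omega^2+\eta^2}.
\eeq
Integration over $\eta$ gives
\beq
\int\frac{{\cal N}(\omega)}{{\cal N}_0}\,\varphi(\omega/\eta)\,d\omega
=\frac{2\pi}{\ln(4/3)}\left(\int_\eta^{\sqrt2\eta}-\int_{\sqrt2\eta}^{\sqrt3\eta}\right)g(\eta')\,d\eta' .
\label{count}
\eeq
A term $c/\eta$ in $g$ contributes $\pi c$ to the right-hand side. A frozen gap has $g=\langle\eta/\kappa\rangle$, where $\kappa=\sqrt{\eta^2+r^2}$. We need the correction to this at large $\eta$, uniformly in $\epsilon$.

{\em The continued fraction.} At $\zeta=i\eta$ we have $g_S=\pi^{-1}\int dp\,\mbox{Re}\langle e^\dagger{\cal K}^{-1}e\rangle$. Introduce $Q=\eta^2+E^2$ and the matrix ${\cal R}=(\eta+iH)^{-1}=(\eta-iH)/Q$. Then
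\beq
{\cal K}^{-1}={\cal R}+{\cal R}{\cal L}{\cal R}+{\cal R}{\cal L}{\cal K}^{-1}{\cal L}{\cal R}.
\eeq
The first term gives the frozen result. For the second, an integration by parts yields
\beq
\mbox{Re}\langle e^\dagger{\cal R}{\cal L}{\cal R}e\rangle
=-{\textstyle\frac12}\,\mbox{Re}\langle e^\dagger\nabla{\cal R}\cdot\nabla{\cal R}\,e\rangle
=\langle Q^{-2}-4\eta^2r^2Q^{-4}\rangle .
\eeq
For the third, use $|{\cal L}{\cal R}|\le C(Q^{-3/2}+\epsilon r/Q)$ and Eq.~(\ref{est}). After integration over $p$ it is at most $C\langle\kappa^{-6}+\epsilon^2r^2\kappa^{-4}\rangle\le C\epsilon\eta^{-4}$. Therefore
\beq
g_S=\Big\langle\frac{\eta}{\kappa}\Big\rangle
+\Big\langle\frac{1}{2\kappa^3}-\frac{5\eta^2r^2}{4\kappa^7}\Big\rangle+O(\epsilon\eta^{-4}).
\label{gS}
\eeq
Averages are given by $\langle\ldots\rangle=\epsilon\int_0^\infty d(r^2)\,e^{-\epsilon r^2}(\ldots)$. The second term divided by $\epsilon$ is thus bounded by $C/\eta$, and as $\epsilon\to0$ it tends to $(1-\frac13)/\eta$. So $c=2/3$.

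{\em The static chain.} Thouless's formula \cite{Thouless,Bartosch} states that $g=d\Omega/d\eta$, where $\Omega$ is the growth rate of solutions at the energy $i\eta$. After a fixed rotation of the Pauli matrices, Eq.~(\ref{Dirac}) reads
\beq
\psi'=\kappa\,({\bf n}\cdot\vec\sigma)\,\psi,\qquad
{\bf n}=(\mbox{Re}\,\Delta,\mbox{Im}\,\Delta,\eta)/\kappa .
\eeq
Let ${\bf s}$ be the unit Bloch vector of the solution that decays at $-\infty$. The pair $(\Delta,{\bf s})$ is a stationary Markov process. With $t={\bf n}\cdot{\bf s}$,
\beq
{\bf s}'=2\kappa({\bf n}-t\,{\bf s}),\qquad \Omega=\langle\kappa t\rangle .
\eeq
Stationarity of $t$ requires $2\langle\kappa(1-t^2)\rangle+\langle{\bf s}\cdot{\cal L}{\bf n}\rangle=0$. Since ${\bf n}\cdot{\cal L}{\bf n}=-\frac12|\nabla{\bf n}|^2$, this can be rearranged into the identity
\beq
\Omega=\langle\kappa\rangle-{\textstyle\frac18}\langle|\nabla{\bf n}|^2\rangle
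-{\textstyle\frac12}\langle\kappa(1-t)^2\rangle
+{\textstyle\frac14}\langle({\bf s}-{\bf n})\cdot{\cal L}{\bf n}\rangle ,
\label{Omega}
\eeq
in which $|\nabla{\bf n}|^2=\kappa^{-2}+\eta^2\kappa^{-4}$. The second term is the analog of the WKB gradient correction of Ref.~\cite{MM}. The last two have to be bounded.

The solution obeys $(|\psi_L|^2-|\psi_R|^2)'=2\eta|\psi|^2$, so $s_3\ge0$ and $t\ge-r/\kappa$. The variable $Y=(1-t)/(1+t)$ therefore satisfies $1+Y\le4\kappa^2/\eta^2$. At fixed $\Delta$ it relaxes as $Y'=-4\kappa Y$. At fixed ${\bf s}$ we have
\beq
|\nabla t|^2\le\frac{2(1-t^2)}{\kappa^2},\qquad
|\nabla^2t|\le\frac{C}{\kappa^2},\qquad
|r\partial_rt|\le\frac{r\eta}{\kappa^2}\sqrt{1-t^2}.
\eeq
Stationarity of $Y^2$ now gives, for $\eta\ge1$,
\beqa
8\langle\kappa Y^2\rangle=\langle{\cal L}(Y^2)\rangle
&\le&C\left\langle Y(1+Y)^2\kappa^{-2}+\epsilon Y^{3/2}(1+Y)\,r\eta\kappa^{-2}\right\rangle\nonumber\\
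&\le&C\left\langle Y\kappa^{-2}+Y^2+\epsilon Y^{3/2}\right\rangle .
\eeqa
For large $\eta$, the term $Y^2$ is absorbed on the left because $\kappa\ge\eta$. Young's inequality applied to the other two leaves
\beq
\langle\kappa Y^2\rangle\le C\langle\kappa^{-5}+\epsilon^4\kappa^{-3}\rangle\le C\epsilon\eta^{-3}.
\eeq
Since $1-t\le2Y$, this bounds the third term of Eq.~(\ref{Omega}). For the fourth, note that $|{\bf s}-{\bf n}|\le2\sqrt Y$ and $|{\cal L}{\bf n}|\le C\kappa^{-2}+\epsilon$. By H\"older's inequality it is at most
\beq
C\langle\kappa Y^2\rangle^{1/4}\langle\kappa^{-3}+\epsilon^{4/3}\rangle^{3/4}\le C\epsilon\eta^{-3/4}.
\eeq

Equation (\ref{count}) involves only differences of $\Omega$. Up to an error $O(\epsilon\eta^{-3/4})$, we may therefore substitute into it the derivative of the first two terms of Eq.~(\ref{Omega}):
\beq
g\ \to\ \Big\langle\frac{\eta}{\kappa}\Big\rangle+\Big\langle\frac{\eta^3}{2\kappa^6}\Big\rangle .
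\label{g}
\eeq
The second term divided by $\epsilon$ is at most $1/(4\eta)$ and tends to this value. So $c=1/4$.

{\em The limit $\epsilon\to0$.} For the frozen gap,
\beq
\frac{{\cal N}_\infty(\omega)}{\epsilon{\cal N}_0}
=\int_0^{\omega^2}\frac{|\omega|\,e^{-\epsilon s}\,ds}{\sqrt{\omega^2-s}}
\eeq
increases to $2\omega^2$ as $\epsilon\to0$. Because $\varphi>0$, Eqs.~(\ref{count}), (\ref{gS}) and (\ref{g}) then show that ${\cal N}/\epsilon$ and ${\cal N}_S/\epsilon$ have a total weight of at most $C\eta^3$ in $[-\eta,\eta]$, for every large $\eta$. As $\varphi$ decays like $\omega^{-4}$, the tails of the integral in Eq.~(\ref{count}) are uniformly small.

We can thus let $\epsilon\to0$ under that integral, using Eqs.~(\ref{R1}) and (\ref{R2}). Letting $\eta\to\infty$ afterwards proves Eq.~(\ref{R3}).

\subsection{Wrong momenta}

{\em The static chain.} By Eq.~(\ref{htilde}), $M_x$ is a positive local martingale. By Eq.~(\ref{DOS}) its mean is constant, so it is a true martingale. Let ${\sf Q}$ denote the normalized average with the weight $M_x$. By Girsanov's theorem, this weight adds the drift $\nabla\ln\tilde h$ to $Z$.

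A factor $|\Psi_s|^2$ cancels the part of $M_x$ accumulated on $[0,s]$. Stationarity of the unweighted diffusion then implies, for $0\le s\le x$ and any function $\phi\ge0$,
\beq
{\sf Q}[|\Psi_s|^2\phi(Z_s)]={\sf Q}[\phi(Z_0)],\qquad
{\sf Q}[\Psi_x\Psi_s^*]={\sf Q}[\Psi_{x-s}].
\label{shift}
\eeq
So $\Psi$ has a translation-invariant covariance. By Eq.~(\ref{A}), its power spectrum is the normalized momentum distribution $\lambda(dk)=({\cal N}_0/{\cal N}){\cal A}(\omega,\omega+k)\,dk$. Consequently
\beq
2\int k^2(1-\cos kx)\,\lambda(dk)={\sf Q}\,|\Psi'_x-\Psi'_0|^2 .
\eeq

The derivative $\Psi'=Z\Psi$ obeys $d\Psi'=\Psi\,[d\tilde B+\beta(Z)\,dx]$. Here $\tilde B$ is a planar Brownian motion under ${\sf Q}$, and $|\beta|\le C\rho^2$ by Eq.~(\ref{grad}). According to Eq.~(\ref{shift}), the noise term has the mean square $2x$, while the drift term has a mean square of at most $Cx^2{\sf Q}[\rho^4(Z_0)]$. The last average is bounded uniformly in $\epsilon$, by Eqs.~(\ref{dom}) and (\ref{R1}). Hence, as $x\to0$,
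\beq
\int k^2(1-\cos kx)\,\lambda(dk)=x\,[1+O(\sqrt x)],
\label{kink}
\eeq
uniformly in $\epsilon$ and $\omega$.

Let $\lambda_*$ be the measure $p_0k^2\lambda(dk)$, symmetrized and expressed in the variable $k/p_0$. Equation (\ref{kink}) says that $\int(1-\cos kx)\,\lambda_*(dk)\to|x|$ as $p_0\to\infty$. The limit is the exponent of the Cauchy law, whose L\'evy measure is $dk/(\pi k^2)$. By the continuity theorem for infinitely divisible laws (Ref.~\cite{Feller}, Sec.~XVII.2), $\lambda_*$ converges weakly to that measure on $|k|>1$. Therefore
\beq
\lambda(|k|>p_0)=p_0^{-3}\int_{|k|>1}k^{-2}\lambda_*(dk)\simeq\frac{2}{3\pi p_0^3}.
\eeq
At $\omega=0$ this is the first formula in Eq.~(\ref{R4}).

{\em The continued fraction.} At $\omega=0$ and large $p_0$, Eqs.~(\ref{q}) and (\ref{ff0}) give
\beq
\int_{|p|>p_0}\!dp\,\|\nabla(f-f_a)\|^2\le C\,(p_0^{-4}+\epsilon^{3/2}p_0^{-1}).
\eeq
The same integral of $\|\nabla f_a\|^2=2\|E^{-2}\|^2$ is at least a constant times $1/p_0$, as long as $\epsilon p_0^2$ is bounded. We may therefore replace $f$ by $f_a$ in Eq.~(\ref{AS}). The result is $W_S\simeq\pi^{-1}\int_{|p|>p_0}dp\,\langle E^{-4}\rangle$, the second formula in Eq.~(\ref{R4}).

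The physical reason for the disagreement is simple. A static gap scatters elastically. Weight at a large momentum must belong to an actual state at the energy $\omega$, and so it is proportional to ${\cal N}(\omega)$. This resembles the contact relation for quantum gases \cite{OD}.

A gap that varies in time can supply energy. It creates Fermi-level weight even where $|\Delta|$ is large and the static chain has practically no states. For $E_*\ll p_0\ll\delta$, Eq.~(\ref{R4}) gives
\beq
\frac{W_S}{W}\simeq\frac{3}{F(0)}\left(\frac{p_0}{E_*}\right)^2 .
\eeq

\section{Summary}

The Fermi-level DOS of the incommensurate Gaussian chain is asymptotic to ${\cal N}_0F(0)(\delta\xi)^{-2/3}$, with $0<F(0)<\infty$. Sadovskii's continued fraction has the same exponent. The standard objection to it, that it gives $\xi^{-1/2}$, is therefore unfounded.

The error found in Ref.~\cite{Tch} does survive the limit $\xi\to\infty$, in two other places. The continued fraction overcounts the excess states at the bottom of the pseudogap by the factor $8/3$. It also gives the Fermi-level states a momentum tail $p^{-2}$ in place of $p^{-4}$, overestimating the weight at momenta of order $\delta$ by a factor of order $(\delta\xi)^{2/3}$.

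The numbers $F(0)$ and $F_S(0)$ are fixed by parameter-free equations, but I have not evaluated them. The sum rules show that $F$ and $F_S$ differ without saying at which energies. The commensurate chain, with its Dyson singularity, is not covered by these results.

\begin{references}

\bibitem{LRA} P. A. Lee, T. M. Rice and P. W. Anderson, Phys. Rev. Lett. {\bf 31}, 462 (1973).

\bibitem{Sad74} M. V. Sadovskii, Sov. Phys. JETP {\bf 39}, 845 (1974).

\bibitem{Sad79} M. V. Sadovskii, Sov. Phys. JETP {\bf 50}, 989 (1979).

\bibitem{SPS} J. Schmalian, D. Pines and B. Stojkovi\'c, Phys. Rev. B {\bf 60}, 667 (1999).

\bibitem{Tch} O. Tchernyshyov, Phys. Rev. B {\bf 59}, 1358 (1999); cond-mat/9804318.

\bibitem{BK} L. Bartosch and P. Kopietz, Phys. Rev. B {\bf 60}, 15488 (1999); cond-mat/9908065.

\bibitem{MM} A. J. Millis and H. Monien, cond-mat/9907223; Phys. Rev. B {\bf 61}, 12496 (2000). The statements quoted are those of the preprint.

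\bibitem{Sad26} M. V. Sadovskii, arXiv:2611.01574.

\bibitem{BEK} F. Z. Bendjeddou, D. V. Efremov and M. N. Kiselev, arXiv:2611.08280.

\bibitem{Halperin} B. I. Halperin, Phys. Rev. {\bf 139}, A104 (1965).

\bibitem{LGP} I. M. Lifshits, S. A. Gredeskul and L. A. Pastur, {\em Introduction to the Theory of Disordered Systems} (Wiley, New York, 1988).

\bibitem{Pinsky} R. G. Pinsky, {\em Positive Harmonic Functions and Diffusion} (Cambridge University Press, 1995).

\bibitem{Khas} R. Khasminskii, {\em Stochastic Stability of Differential Equations}, 2nd ed. (Springer, 2012), Chaps. 3 and 4.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order} (Springer, 2001), Chaps. 8 and 9.

\bibitem{Thouless} D. J. Thouless, J. Phys. C {\bf 5}, 77 (1972).

\bibitem{Bartosch} L. Bartosch, Ann. Phys. (Leipzig) {\bf 10}, 799 (2001); cond-mat/0102160.

\bibitem{Feller} W. Feller, {\em An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. (Wiley, New York, 1971).

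\bibitem{OD} M. Olshanii and V. Dunjko, Phys. Rev. Lett. {\bf 91}, 090401 (2003); S. Tan, Ann. Phys. (N.Y.) {\bf 323}, 2952 (2008).

\end{references}

\end{document}
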